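\documentclass[12pt,a4paper]{article}

\usepackage[numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}

\title{The Simple Equations Method (SEsM) for the Sine-Gordon Equation: All Solutions Given by Polynomial and Rational Composite Functions with Separated Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which solutions of the equation $u_{xx}-u_{tt}=\sin u$ the Simple Equations Method (SEsM) can produce when $h=\tan(u/4)$ is built from finitely many analytic functions, each depending on $x$ alone or on $t$ alone. Nothing is assumed about the simple equations. Rational composite functions give exactly the solutions of finite type, that is, the finite-gap solutions with possibly singular spectral curves. Polynomial composite functions, of any degree and in any number of functions, give only Lamb's product solutions. A solution that is a rational function of two simple functions is rational, trigonometric or elliptic in each variable.
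\end{abstract}

\section{Introduction}

Many exact solutions of nonlinear partial differential equations are found by prescribing their form. The Method of Simplest Equation of Kudryashov \cite{kud} and the Simple Equations Method (SEsM) of Vitanov \cite{v19,v21} do this systematically, by composing the solution from solutions of simpler equations. Such a calculation does not show what a larger composite function or other simple equations would have given.

Dimitrova \cite{dim} applied SEsM to the equation
\begin{equation}\label{eq}
(1+h^2)(h_{xx}-h_{tt})-2h(h_x^2-h_t^2)=h(1-h^2),
\end{equation}
which is the sine-Gordon equation for $u=4\arctan h$. She specialized a quadratic composite function to the product of a function of $x$ and a function of $t$, and obtained solutions in Jacobi elliptic functions. This product is known as Lamb's ansatz \cite{lamb} and goes back to Steuerwald \cite{steu}. Its solutions were studied in \cite{cost,os,mv}, and further explicit families have recently been listed in \cite{raju}. Solutions with one separated term, $f(u)=A(x)+B(t)$, have been classified for this and related equations \cite{gi,mr,zh,pol}. Belokolos and Enol'skii \cite{be} found a larger class of two-phase solutions among the finite-gap solutions of Kozel and Kotlyarov (see \cite{kot}). For many other nonlinear equations, sums of several products give new solutions \cite{gs}.

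There are also theorems which force a solution to be finite-gap. Pinkall and Sterling \cite{ps} proved this for doubly periodic solutions of the elliptic sinh-Gordon equation, and Kilian and Smith \cite{ks} for periodic solutions with Durham boundary conditions. Krichever and Shiota \cite{ksh1,ksh2} obtained such results for solutions of the KP and two-dimensional Toda equations that are defined on an abelian variety.

In this article we allow any number of separated functions and any polynomial or rational way of combining them. We assume no periodicity, boundary condition or group structure. We prove that the rational case gives exactly the solutions of finite type (Theorem~\ref{t1}) and that the polynomial case always reduces to one product (Theorem~\ref{t2}). We also determine the simple equations that are needed for two simple functions (Theorem~\ref{t3}). To our knowledge these classifications are new.

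Sect.~2 describes SEsM for Eq.~(\ref{eq}) and recalls the solutions of finite type. In Sect.~3 we construct two invariants of a rational composite solution. Sect.~4 contains the theorems, and Sect.~5 some concluding remarks.

\section{The Simple Equations Method (SEsM) for the sine-Gordon equation}

SEsM has four steps: transform the nonlinearity, choose a composite function, choose simple equations for its arguments, and solve the resulting algebraic system. Here Step~1 is $u=4\arctan h$. At Step~2 we take
\begin{equation}\label{comp}
h=F\big[g^{(1)}(x),\dots,g^{(k)}(x),\,g^{(k+1)}(t),\dots,g^{(N)}(t)\big].
\end{equation}
We call $h$ a \emph{polynomial} or \emph{rational composite function} if $F$ is polynomial or rational. We leave Step~3 open, so the $g^{(j)}$ are arbitrary holomorphic functions on small discs. We work over $\C$, which includes real-analytic solutions. Rational, exponential and elliptic functions of any travelling-wave variables $\alpha x+\beta t$ are covered by the rational case, through their addition theorems.

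Put $\partial_\pm=\partial_x\pm\partial_t$, and let the subscripts $\pm$ denote these derivatives. Set
\[
y=\frac{1+ih}{1-ih},\qquad \varphi=iu=2\log y,\qquad w=y^2,\qquad q=\frac{y_{++}}{y},\qquad r=\frac{y_{--}}{y}.
\]
Then (\ref{eq}) becomes $\varphi_{+-}=\sinh\varphi$, or
\begin{equation}\label{yeq}
yy_{+-}-y_+y_-=\tfrac14(y^4-1).
\end{equation}
This equation is invariant under $y\to1/y$ and under $(x,t,y)\to(t,x,iy)$. The words ``by symmetry'' will refer to the second map.

Applying $\partial_+$ to (\ref{yeq}) gives $y(y_{++-}-y^2y_+)=y_{++}y_-$, and hence
\begin{equation}\label{qeq}
q_-=yy_+ .
\end{equation}
At a zero of $y$ we have $y_+y_-=1/4$, and near it $q=(y_{++-}-y^2y_+)/y_-$. Thus \emph{$q$, and likewise $r$, is holomorphic wherever $y$ is}. This remains true when $y$ depends holomorphically on parameters.

The densities $H=\frac12(\varphi_x^2+\varphi_t^2)-\cosh\varphi$ and $J=\varphi_x\varphi_t$ satisfy $H_x=J_t$. From their definition and (\ref{yeq}),
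\begin{gather}
H=q+r-y^2-4(\log y)_{tt},\qquad J=q-r-4(\log y)_{xt},\label{HJ}\\
y_x^2=\tfrac14+\tfrac12y^2H-y_t^2+\tfrac14y^4,\qquad q-r=4y_{xt}/y.\label{yx}
\end{gather}

We now recall the solutions of finite type \cite{ps,gh}. Let
\[
Q(R)=(q+\lambda)R^2-\tfrac12RR_{++}+\tfrac14R_+^2 .
\]
There is a unique formal series $\mathcal R=\sum_{n\ge0}R_n\lambda^{-n}$ with $R_0=1$ and $Q(\mathcal R)=\lambda$. Its coefficients are polynomials in $q,q_+,\dots$. It solves
\begin{equation}\label{lin}
R_{+++}=4(q+\lambda)R_++2q_+R,\qquad 4\lambda R_-=wR_+-w_+R .
\end{equation}
Indeed, the first equation is equivalent to $\partial_+Q(R)=0$, and $w$ solves it at $\lambda=0$. For any solution $R$ of the first equation, these facts and (\ref{qeq}) give
\[
4\lambda\,\partial_-Q(R)=Q'_R\,(4\lambda R_--wR_++w_+R),
\]
where $Q'_R$ is the linearization of $Q$ at $R$. The operator $Q'_{\mathcal R}=2\lambda+\dots$ is injective on formal series, so $\mathcal R$ solves the second equation. The same identities show that $Q(R)$ is independent of $x,t$ for every solution of (\ref{lin}).

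The higher symmetries of the sine-Gordon equation are
\begin{equation}\label{om}
\omega_n=\varphi_+R_n-\partial_+R_n .
\end{equation}
They satisfy $\omega_0=\varphi_+$ and $4\omega_{n+1}=\partial_+^2\omega_n-\varphi_+\partial_+^{-1}(\varphi_+\partial_+\omega_n)$, so they change sign under $y\to1/y$. A solution is of \emph{finite type} if $\omega_0,\omega_1,\dots$ are linearly dependent over $\C$. This class contains the theta-function solutions of every genus and their degenerations, such as multi-kink and multi-breather solutions.

\section{Composite functions in SEsM}

Throughout this section $y$ is a rational composite solution of (\ref{yeq}). We regard it as a function on a product of two algebraic varieties and remove the poles of $H$ and $J$ caused by the zeros and poles of $y$. The goal is Proposition~\ref{main}, which says that the corrected densities do not depend on $x$.

\subsection{The simple equations determined by a solution}

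Let $K$ be the field generated over $\C$ by the \emph{slices} $y(\cdot,t_0)$ and $y_x(\cdot,t_0)$, where $t_0$ runs over a disc on which they are defined. Define $L$ in the same way from $y(x_0,\cdot)$ and $y_t(x_0,\cdot)$.

\begin{lemma}\label{fields}
The fields $K$ and $L$ do not depend on the chosen discs. They are finitely generated and closed under differentiation, and $y\in KL$.
\end{lemma}

\begin{proof}
Write a rational composite function as $G=\sum\xi_i(x)\eta_i(t)/\sum\xi_i(x)\zeta_i(t)$, and let $K_G$ be generated by its slices $G(\cdot,t_0)$. The vector $(\xi_i)$ solves the linear equations
\[
\sum_i\xi_i\,[\eta_i(t_0)-G(\cdot,t_0)\zeta_i(t_0)]=0,
\]
whose coefficients lie in $K_G$. The solution space has a basis with entries in $K_G$, and one of the basis vectors gives a nonzero denominator. So we may assume that $\xi_i\in K_G$. All slices, from any disc, then lie in $\C(\xi_1,\xi_2,\dots)=K_G$. The same argument in the other variable, with unknowns $(\eta_i,\zeta_i)$, gives $G\in K_GL_G$.

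Apply this to $y,y_x,y_t$. Only closure under differentiation remains. The field generated by $K$ and all meromorphic functions of $t$ is closed under $\partial_t$ and contains $y,y_x$. By (\ref{yeq}) it contains $y_{xx}$, so the slices of $y_{xx}$ lie in $K$. The statement for $L$ follows by symmetry.
\end{proof}

Thus the simple functions can always be chosen to solve autonomous algebraic ordinary differential equations. We introduce the following notation.

\begin{enumerate}
\item $X$ and $Y$ are smooth projective varieties with function fields $K$ and $L$. Their points are denoted by $a$ and $b$. The derivations $\partial_x,\partial_t$ are rational vector fields on them, with Zariski dense integral curves $\ba(x),\bb(t)$. Elements of $KL$ are rational functions on $X\times Y$. Divisors pulled back from $X$ are called \emph{vertical}, and those pulled back from $Y$ \emph{horizontal}.

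\item We choose $X$ so that near each of its points every nonzero $G\in\{y,y_x,H\}$ factors as
\begin{equation}\label{prep}
G=e_G(a)\,G_0(a,b).
\end{equation}
Here $e_G$ or $1/e_G$ is a monomial in local coordinates, and the divisor of $G_0$ contains no fibre $\{a\}\times Y$. To achieve this, expand the numerator and the denominator of $G$ in linearly independent elements of $L$. By resolution of singularities \cite{hir}, make all ratios of the coefficients into morphisms to $\mathbb P^1$ whose zeros and poles have normal crossings. We choose $Y$ symmetrically.

\item $X^0\subset X$ is an affine open set on which $\partial_x$ is holomorphic and the $e_G$ are units. The set $Y^0\subset Y$ is chosen symmetrically. We fix a closed disc $\Delta$ with $\bb(\Delta)\subset Y^0$.

\item $D$ is the polar divisor of $y$ on $X\times Y$, $\tau$ is the canonical section of $\mathcal O(D)$, and $\tau^*=y\tau$. The common zeros of $\tau$ and $\tau^*$ have codimension at least two.

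\item By the Hodge and K\"unneth decompositions and the $\partial\bar\partial$-lemma \cite{grh}, $\mathcal O(D)$ has a Hermitian metric for which $P=\log\|\tau\|^2$ has, in suitable local frames, the form
\begin{equation}\label{metric}
P=\log|\tau|^2+\rho_1(a)+\rho_2(b)+2\,\mathrm{Re}\sum_j\overline{\ell_j(a)}\,\pi_j(b).
\end{equation}
Here $\rho_1,\rho_2$ are smooth, and $\alpha_j=d\ell_j$, $\beta_j=d\pi_j$ are global holomorphic $1$-forms on $X$ and $Y$. On smooth functions $\partial_x,\partial_t$ act as holomorphic derivatives.
\end{enumerate}

Put $\Gamma=4\partial_t^2\log(\|\tau\|^2\|\tau^*\|^2)$. Vertical factors of $\tau$ and $\tau^*$ drop out of $t$-derivatives. Therefore (\ref{prep}) and the density of $\bb$ give the following property.

\begin{quote}
(C) For every $a\in X$, the functions $P_t$ and $\Gamma$ are smooth near $(a,\bb(t))$ for all but finitely many $t\in\Delta$.
\end{quote}

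The corrected densities are, by (\ref{HJ}),
\begin{equation}\label{EM}
\begin{aligned}
E&=H+\Gamma=q+r-y^2+8P_{tt},\\
M&=J+4\partial_x\partial_t\log(\|\tau\|^2\|\tau^*\|^2)=q-r+8P_{xt}.
\end{aligned}
\end{equation}

\begin{lemma}\label{dens}
The function $E$ is smooth on $X^0\times Y^0$. The differences $E(a,\cdot)-E(a',\cdot)$, $a,a'\in X^0$, lie in one finite-dimensional space of regular functions on $Y^0$. The function $M$ is a finite sum of products of regular functions on $X^0$ and on $Y^0$. Moreover,
\begin{equation}\label{dE}
E_x=M_t,\qquad \bar\partial_XE=8\sum_j\partial_t\big(\beta_j(\partial_t)\big)\,\bar\alpha_j .
\end{equation}
\end{lemma}

\begin{proof}
Where $\tau\ne0$ in $X^0\times Y^0$, the functions $y,q,r$ are holomorphic, so $E$ and $M$ are smooth. Their definitions are invariant under $y\to1/y$, $\tau\leftrightarrow\tau^*$, so the same holds where $\tau^*\neq0$. By (\ref{metric}) each is locally a meromorphic function plus a smooth one. Hartogs' theorem removes the remaining set of codimension two.

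By (\ref{metric}), $M$ is meromorphic on $X\times Y$. It is therefore rational, and regular on the affine variety $X^0\times Y^0$. Similarly $E(a,\cdot)-E(a',\cdot)$ is rational on $Y$, since $\rho_2$ cancels. Its poles lie in $Y\setminus Y^0$, and their orders are bounded in terms of the fixed rational function $H$ and the poles of $\partial_t$. Finally, (\ref{dE}) follows from $H_x=J_t$ and (\ref{metric}).
\end{proof}

For $a\in X^0$ define $\kappa(a)\ge1$ by
\[
\kappa(a)^2=1+\max_{t\in\Delta}|E(a,\bb(t))| .
\]
By Lemma~\ref{dens}, replacing $\Delta$ by a smaller disc changes $\kappa$ by a bounded factor.

\subsection{Continuation of the simple functions}

\begin{lemma}\label{flow}
Let $a_0\in X$. After replacing $y$ by $1/y$ if necessary, there are a branched covering $s\mapsto a_s$ of a neighbourhood of $a_0$, a monomial $\eps(s)$ with $|\eps(s)|\asymp1/\kappa(a_s)$, and a point $t_0\in\Delta$ with the following property. Let $\Psi(s,\sigma)$ be the point reached from $a_s\in X^0$ along $\partial_x$ in time $\eps(s)\sigma$. Then $\Psi$ extends to a meromorphic map into $X$ near $(0,0)$, and $\hat y=y(\Psi(s,\sigma),\bb(t))$ is holomorphic near $(0,0,t_0)$.

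Moreover, uniformly for $a\in X^0$:
\begin{itemize}
\item[(i)] the integral curve starting at $a$ extends to a holomorphic map of the disc $|x|<c/\kappa(a)$ into $X$, with a fixed $c>0$;
\item[(ii)] $M$ and $M_t$ are $O(\kappa)$ on $\Delta$, and $\alpha(\partial_x)=O(\kappa)$ for each holomorphic $1$-form $\alpha$ on $X$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $e_y$ is holomorphic. Take the $s_j$ to be square roots of the local coordinates. Put $\eps=e_H^{-1/2}$ if $e_H$ has a pole at $a_0$, and $\eps=1$ otherwise. Choose a small disc about some $t_0\in\Delta$ over which the factors $y_0,H_0$ in (\ref{prep}) are units for $a$ near $a_0$. There $\Gamma$ is bounded. Hence $\kappa\asymp|\eps|^{-1}$ and $H=O(\kappa^2)$, and (\ref{HJ}) gives $q+r=O(\kappa^2)$.

By (\ref{yx}), $y_x^2=\frac14+O(\kappa^2|e_y|^2)$. If $\kappa|e_y|$ is below a small constant, then $y_x=\pm\frac12+O(\kappa^2|e_y|^2)$, with one sign on the whole disc. Otherwise $y_x=O(\kappa|e_y|)$. In both cases Cauchy's estimate gives $y_{xt}=O(\kappa|e_y|)$ on a smaller disc. Since $|y|\asymp|e_y|$,
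\begin{equation}\label{qr}
q-r=O(\kappa).
\end{equation}
Thus $y$, $\eps y_+$ and $\eps^2q$ are bounded meromorphic functions of $(s,t)$, and so they are holomorphic. Take them as data at $\sigma=0$ for the system
\begin{equation}\label{sys}
\hat y_\sigma=\hat p-\eps\hat y_t,\qquad
\hat p_\sigma=\hat q\hat y-\eps\hat p_t,\qquad
\hat q_\sigma=\eps\hat q_t+\eps^2\hat y\hat p .
\end{equation}
The Cauchy--Kovalevskaya theorem gives a holomorphic solution on a polydisc. By (\ref{qeq}) and uniqueness, it continues $(y,\eps y_+,\eps^2q)$ evaluated at $(\Psi,\bb)$. By Lemma~\ref{fields}, homogeneous coordinates of $\Psi$ are given by polynomials in finitely many functions
\begin{equation}\label{coord}
\hat y(s,\sigma,t_k),\qquad \eps^{-1}\hat y_\sigma(s,\sigma,t_k),
\end{equation}
with $t_k$ near $t_0$. Hence $\Psi$ is meromorphic. If $a_s\in X^0$, then $\Psi$ is holomorphic near $(s,0)$, so it restricts to a holomorphic curve on the whole $\sigma$-disc. This gives (i) near $a_0$.

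The form $\Psi^*\alpha$ is holomorphic, because the indeterminacy set of $\Psi$ has codimension at least two. Its $d\sigma$-coefficient at $\sigma=0$ is $\eps\,\alpha(\partial_x)$, which is therefore bounded.

To estimate $M$, take $(s,\sigma)$ with $a_s$ and $\Psi(s,\sigma)$ in $X^0$. There $\hat y$ is a holomorphic solution of (\ref{yeq}) in the variables $(\eps\sigma,t)$. So $8P_{tt}=E-q-r+y^2$ has no pole in $t$, which means that $\tau(\Psi,\bb(t))$ has no zero on the $t$-disc. By (\ref{prep}) and Hurwitz's theorem, the same holds wherever $\Psi$ is holomorphic, once the vertical factor of $\tau$ is removed. By (\ref{metric}), $\partial_\sigma[P_t(\Psi,\bb)]$ is then holomorphic off the indeterminacy set, and hence everywhere. At $\sigma=0$ it equals $\eps P_{xt}$. With (\ref{qr}) this gives $M=O(\kappa)$ near $t_0$. Since $M(a,\cdot)$ lies in a finite-dimensional space, (ii) follows near $a_0$. Compactness of $X$ makes (i) and (ii) uniform.
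\end{proof}

By an \emph{arc} we mean a holomorphic curve $s(\nu)$ with $s(0)=0$ and $a_{s(\nu)}\in X^0$ for $\nu\ne0$. Along an arc, $\Psi$ is a meromorphic map of $(\nu,\sigma)$ with isolated points of indeterminacy. Its restriction to $\nu=0$ is a holomorphic curve $\Psi_0(\sigma)$. We call the arc \emph{general} if the homogeneous coordinates built from (\ref{coord}) do not all vanish identically along it. This excludes only arcs lying over a proper algebraic subset of $X$.

\begin{lemma}\label{high}
If $\eps(0)=0$, then for a general arc $\Psi_0$ extends to $\C$, and $\Psi_0^*\alpha=0$ for every holomorphic $1$-form $\alpha$ on $X$. Consequently $\alpha(\partial_x)=o(\kappa)$ uniformly as $\kappa\to\infty$.
\end{lemma}

\begin{proof}
Expand (\ref{sys}) in powers of $\nu$, noting that $\eps=O(\nu)$. The leading coefficient $\hat q_0$ depends only on $t$. At order $k$, the derivative $\partial_\sigma\hat q_k$ is a polynomial in earlier coefficients and their $t$-derivatives. The pair $(\hat y_k,\hat p_k)$ then solves an inhomogeneous linear system whose matrix does not depend on $\sigma$. By induction, all coefficients are entire functions of exponential type in $\sigma$, locally uniformly in $t$.

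By (\ref{coord}), $\Psi_0$ has entire homogeneous coordinates of exponential type. The Fubini--Study area of $\Psi_0$ over $|\sigma|<\varrho$ is therefore $O(\varrho)$. So the entire function $\Psi_0^*\alpha/d\sigma$ has mean square $O(1/\varrho)$ on that disc, and it vanishes. Hence the holomorphic function $\eps\,\alpha(\partial_x)$ vanishes at $s=0$. The last assertion follows by compactness of $X$.
\end{proof}

\subsection{Two invariants}

\begin{proposition}\label{main}
The function $M$ is constant and $E$ does not depend on $a$. In particular $\kappa$ is bounded, and $\eps=1$ in Lemma~\ref{flow} at every point of $X$.
\end{proposition}

\begin{proof}
We use induction on $\dim X$.

\emph{(a) Growth.} By (\ref{dE}) and Lemma~\ref{flow}(ii), the derivatives of $E(\ba(x),\bb(t))$ with respect to $x$ and $\bar x$ are $O(\kappa)$. Consider any disc on which $\ba$ is holomorphic. Off the discrete set where $\ba\notin X^0$, the function $\kappa(\ba(x))$ is Lipschitz, with a constant independent of the disc. Hence
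\[
\kappa(\ba(x))\le C(1+|x|),
\]
and Lemma~\ref{flow}(i) continues $\ba$ to all of $\C$.

Along $\ba$ the functions $\alpha_j(\partial_x)$ are entire, and they are $o(|x|)$ by Lemma~\ref{high}. So they are constant. By symmetry the $\beta_j(\partial_t)$ are constant. Then (\ref{metric}) shows that $E-E(a',\cdot)$ is a rational function on $X\times Y$ for fixed $a'$. Next, $M$ is entire and $O(1+|x|)$ in $x$, and symmetrically in $t$. Therefore, along the integral curves,
\[
M=mxt+m_1x+m_2t+m_0,\qquad E=\tfrac12mx^2+m_2x+E_0(t).
\]
If $m=0$, then $\kappa=O(|x|^{1/2})$ at infinity, and $M=O(\kappa)$ forces $m_1=0$. By symmetry $m_2=0$. The proposition then follows from the density of the curves.

Suppose from now on that $m\neq0$. Translating $x$ and $t$, we make $m_1=m_2=0$. Since $M_t=mx$, we have $x\in K$, and on $X^0\times Y^0$
\begin{equation}\label{gauss}
H+\Gamma=\tfrac12mx^2+E_0(b).
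\end{equation}

\emph{(b) The fields contain Gaussians.} Let $a_0$ be a general point of a polar divisor of $x$, and take a general arc there. Since $\kappa\asymp|x|$, we may multiply $\eps$ by a constant so that $\eps x\to1$. By (\ref{HJ}), (\ref{qr}) and (\ref{gauss}), $\hat q_0=m/4=:c^2$. Let $z(\sigma,t)$ be the first nonzero coefficient of $\hat y$ in powers of $\nu$. Then (\ref{sys}) gives $z_{\sigma\sigma}=c^2z$, so
\[
z=A(t)e^{c\sigma}+B(t)e^{-c\sigma}.
\]
The functions $z(0,t)$ and $z_\sigma(0,t)$ are Laurent coefficients of $y$ and $\eps y_x$ along the arc. Hence $A,B\in L$. Choose the sign of $c$ so that $A\ne0$.

Multiply the formula (\ref{EM}) for $M$ by $\eps$, use (\ref{yx}), and let $\nu\to0$. We obtain
\[
mt=4z_{\sigma t}/z+8\,\partial_\sigma\big[P_t(\Psi_0(\sigma),\bb(t))\big].
\]
This identity of meromorphic functions extends to all $\sigma\in\C$. Since $\Psi_0^*\alpha_j=0$, the expression in brackets is itself meromorphic in $\sigma$. Integration along the ray $c\sigma\to+\infty$ gives, for general $t$,
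\[
8P_t(\Psi_0(\sigma),\bb(t))=(mt-4cA'/A)\,\sigma+O(1).
\]
Along a sequence on this ray, $\Psi_0(\sigma)$ converges in $X$. By (C) the left side is bounded along that sequence for general $t$. Thus $A'/A=ct$, and $e^{ct^2/2}\in L$. By symmetry $\theta=e^{cx^2/2}\in K$.

\emph{(c) Descent.} The functions $x$ and $\theta$ are algebraically independent. This is already a contradiction if $\dim X\le1$. Otherwise, for general $x_0$ there is an algebraic curve meeting $X^0$ on which $x=x_0$ and $\theta$ is nonconstant. Take a branch of it on which $\theta\to0$, apply Lemma~\ref{flow} at its centre, and lift the branch to an arc. By (\ref{gauss}), $\kappa$ is bounded on the arc, so $\eps=1$. Along the arc,
\[
x(\Psi)=x_0+\sigma,\qquad \theta(\Psi)=\theta(a_s)\,e^{c(x_0\sigma+\sigma^2/2)}\to0 .
\]
So the Zariski closure $X_1$ of $\Psi_0$ lies in the support of the divisor of $\theta$, and $\dim X_1<\dim X$.

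The function $\tilde y(\sigma,t)=\hat y(0,\sigma,t)$ solves (\ref{yeq}), so it is not identically zero. Hence $y,1/y,y_x$ have finite limits along the arc for general $(\sigma,t)$. By (\ref{prep}) they are regular at the general point of $X_1\times Y$, and they restrict there to $\tilde y,1/\tilde y,\tilde y_\sigma$. Thus $\tilde y$ is a rational composite solution whose field $\tilde K$ is contained in $\C(X_1)$. We mark its data by tildes. By induction, $\tilde E$ is independent of the point of $\tilde X^0$.

The restriction of $H$ to $X_1\times Y$ is $\tilde H$. By (C) and (\ref{gauss}), $x$ is regular at the general point of $X_1$, and (\ref{gauss}) holds on $X_1\times Y$. Also $x$ is nonconstant on $X_1$, since $x(\Psi_0)=x_0+\sigma$. Choose general points $a_n\in X_1$ with $x(a_n)\to\infty$. Passing to a subsequence, assume that they converge in $X$ and that their images converge in $\tilde X$. For general $t$, (\ref{gauss}) and (C) give $H(a_n,\bb(t))\to\infty$. The same numbers are values of $\tilde H=\tilde E-\tilde\Gamma$, and they are bounded by (C) for $\tilde y$. This contradiction shows that $m=0$.
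\end{proof}

\section{The solutions obtained by composite functions}

\subsection{Rational composite functions}

\begin{theorem}\label{t1}
An analytic solution $h$ of (\ref{eq}) is locally a rational composite function (\ref{comp}) if and only if it is of finite type.
\end{theorem}

\begin{proof}
\emph{A rational composite solution is of finite type.} As in the argument of Pinkall and Sterling \cite{ps}, we place all the $\omega_n$ in one finite-dimensional space. Consider the meromorphic sections
\[
\tau\tau^*\omega_n=\tau^2\,(2y_+R_n-y\,\partial_+R_n)
\]
of $\mathcal O(2D)$. On $X^0\times Y^0$ they are holomorphic where $\tau\neq0$, because $y$ and $q$ are. The substitution $y\to1/y$ gives the same where $\tau^*\ne0$. So any polar divisor is vertical or horizontal.

Let $a_0\in X$. By Proposition~\ref{main}, $\hat y$ is a holomorphic family of solutions of (\ref{yeq}) in the variables $(\sigma,t)$. Hence $\tau\tau^*\omega_n$ is bounded at $(a,\bb(t))$ for $(a,t)$ near $(a_0,t_0)$. As $a_0$ is arbitrary and $\bb$ is Zariski dense, there is no vertical pole. By symmetry there is no horizontal pole. All these sections therefore lie in the finite-dimensional space $H^0(X\times Y,\mathcal O(2D))$, and the $\omega_n$ are linearly dependent.

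\emph{A solution of finite type is rational composite.} For smooth spectral curves this follows from the theta-function formulas \cite{kot}. To include singular curves we use the classical linearization of Dubrovin's equations (cf.\ \cite{gh}).

Suppose $\sum c_k\omega_k=0$ nontrivially, and let $R$ be the polynomial part of $(\sum c_k\lambda^k)\mathcal R$. Equations (\ref{lin}) have degree one in $\lambda$, so the errors with which $R$ satisfies them do not depend on $\lambda$. By (\ref{om}), $R|_{\lambda=0}=\sum c_kR_k=\gamma w$ with $\gamma_+=0$. So the errors vanish at $\lambda=0$, and (\ref{lin}) has a nonzero polynomial solution.

The leading coefficient of any such solution is constant, by (\ref{lin}). Let $R$ now be the monic solution of least degree $n$. Then $\mathcal P=Q(R)$ is a monic polynomial of degree $2n+1$ with constant coefficients. Write $R=w(\gamma+\lambda\rho+\dots)$. The second equation in (\ref{lin}) gives $\gamma_+=0$ and $w\rho_+=4(\gamma_-+\gamma\varphi_-)$. Hence $(w\rho_+)_+=2\gamma(w-1/w)$, and
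\begin{equation}\label{gam}
\mathcal P'(0)=\gamma^2w^2-\tfrac12\gamma w\,(w\rho_+)_+=\gamma^2 .
\end{equation}
So $\gamma$ is constant. It is nonzero, since otherwise $R/\lambda$ would have lower degree. If $n=0$, then $w$ is constant and we are done.

Let $n\ge1$. Near a general point write $R=\prod(\lambda-\lambda_j)$ and put $\mu_j=\frac12R_+|_{\lambda=\lambda_j}$, so that $\mu_j^2=\mathcal P(\lambda_j)$. If $\mu_j\equiv0$, then $\lambda_j$ is constant and the factor $\lambda-\lambda_j$ can be removed, contrary to minimality. So $\mu_j\not\equiv0$, which also makes the roots simple. We have
\[
\partial_+\lambda_j=-\frac{2\mu_j}{R_\lambda(\lambda_j)},\qquad
\partial_-\lambda_j=\frac{w}{4\lambda_j}\,\partial_+\lambda_j .
\]
Lagrange interpolation gives, for $0\le k<n$,
\begin{equation}\label{abel}
\sum_j\frac{\lambda_j^k\,\partial_+\lambda_j}{\mu_j}=-2\delta_{k,n-1},\qquad
\sum_j\frac{\lambda_j^k\,\partial_-\lambda_j}{\mu_j}=\frac{\delta_{k,0}}{2\gamma}.
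\end{equation}

Complete the curve $\mu^2=\mathcal P(\lambda)$ by one smooth point at infinity. It is irreducible and has arithmetic genus $n$. We use three facts about its generalized Jacobian \cite{ros}.
\begin{itemize}
\item It is a connected commutative algebraic group of dimension $n$.
\item The Abel map from the $n$-th symmetric power of the smooth part of the curve is a birational morphism.
\item The forms $\sum_j\lambda_j^kd\lambda_j/\mu_j$, $0\le k<n$, are the pull-backs of a basis of invariant $1$-forms.
\end{itemize}
These forms are independent at our divisors, by the Vandermonde determinant, so the Abel map is an isomorphism near them. By (\ref{abel}), the function $w=\gamma^{-1}\prod(-\lambda_j)$ is a rational function on the Jacobian evaluated at $v_0+v_1(x)+v_2(t)$, where $v_1,v_2$ are one-parameter subgroups. Thus $w$ is rational on the product $V_1\times V_2$ of their Zariski closures.

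It remains to take the square root. Consider the equation $2(\log w)_{+-}=w-1/w$ along a prime divisor $\zeta=0$ of $V_1\times V_2$ on which $w$ has order $k\neq0$. The right side has a pole of order $|k|$. The left side has a double pole if $\zeta_+\zeta_-\not\equiv0$ on the divisor, and no pole otherwise. So $|k|=2$, and $y=\sqrt w$ is unbranched. Its monodromy is a character of $\pi_1(V_1)\times\pi_1(V_2)$. For general $x_0,t_0$ the quotient $y(x,t)/[y(x,t_0)y(x_0,t)]$ is therefore single-valued on $V_1\times V_2$. Its square is rational, so it is rational. Hence $y$ and $h$ are rational composite functions.
\end{proof}

As an example, no nonconstant similarity solution $h(x^2-t^2)$, which is governed by the third Painlev\'e equation, is a rational composite function. Indeed, the monic solution $R$ of least degree is unique, and a Lorentz boost replaces $\mathcal P(\lambda)$ by $k^{4n+2}\mathcal P(\lambda/k^2)$. Invariance forces $\mathcal P=\lambda^{2n+1}$, and then (\ref{gam}) gives $n=0$.

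\subsection{Polynomial composite functions}

\begin{theorem}\label{t2}
Let $h$ be a polynomial composite solution of (\ref{eq}), that is, a finite sum $\sum\xi_i(x)\eta_i(t)$. Suppose that $h$ depends on both variables. Then $h=G_1(x)G_2(t)$, where
\begin{equation}\label{lambsys}
G_1'^2=AG_1^4+BG_1^2+C,\qquad G_2'^2=-CG_2^4+(B-1)G_2^2-A
\end{equation}
for some constants $A,B,C$. Conversely, nonconstant solutions of (\ref{lambsys}) give a solution of (\ref{eq}).
\end{theorem}

\begin{proof}
Take a sum with the least number of terms. Then the $\xi_i$ and $\eta_i$ are linear combinations of slices of $h$, so $\xi_i\in K$ and $\eta_i\in L$. The functions $1\pm ih$ have only vertical and horizontal poles, and away from these they have no common zeros. Hence $D$ differs from the divisor of $1-ih$ by vertical and horizontal divisors. We may therefore choose the metric so that $P-\log|1-ih|^2$ is a function of $a$ plus a function of $b$. Then
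\[
M=-\frac{16h_xh_t}{(1+h^2)^2}+4\partial_x\partial_t\log(1+h^2)=8\,\frac{hh_{xt}-h_xh_t}{1+h^2}.
\]
By Proposition~\ref{main}, $M=8\delta$ is constant. The function $k=1/h$, which also solves (\ref{eq}), thus satisfies
\begin{equation}\label{keq}
(\log k)_{xt}=-\delta(1+k^2).
\end{equation}

We show that $\delta=0$. Some $\xi_i$ is nonconstant, so $h$ has a vertical polar divisor. Apply Lemma~\ref{flow}, with $\eps=1$, at a general point of this divisor. We get a holomorphic family $\hat k(s,\sigma,t)$ with $\hat k(0,0,t)=0$. Along a general arc write $\hat k=\nu^jk_0(\sigma,t)+\dots$ with $k_0\not\equiv0$.

If $j=0$, then $k_0$ solves (\ref{eq}) and (\ref{keq}) and vanishes at $\sigma=0$. By uniqueness in the Cauchy problem it is odd in $\sigma$. The left side of (\ref{keq}) is then odd in $\sigma$ and the right side is even, so $\delta=0$.

If $j>0$, then $(\log k_0)_{\sigma t}=-\delta$, so $1/k_0=e^{\delta\sigma t}f_1(\sigma)f_2(t)$. The functions $\nu^j/\hat k$, viewed as functions of $t$, lie in the span of the $\eta_i$. Hence so does their limit $1/k_0(\sigma,\cdot)$. For $\delta\ne0$ these limits span an infinite-dimensional space as $\sigma$ varies. Again $\delta=0$.

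Thus $(\log h)_{xt}=0$ and $h=G_1(x)G_2(t)$. The rest is the classical calculation \cite{lamb}. Put $U=G_1^2$, $V=G_2^2$, and write locally $G_1'^2=\Phi(U)$, $G_2'^2=\Lambda(V)$. Equation (\ref{eq}) becomes
\[
(1+UV)(\Phi'-\Lambda')-2(V\Phi-U\Lambda)=1-UV .
\]
Applying $\partial_U^2\partial_V$ and $\partial_U\partial_V^2$ gives $\Phi'''=\Lambda'''=0$. For quadratic $\Phi$ and $\Lambda$, comparison of coefficients shows that the equation is equivalent to (\ref{lambsys}).
\end{proof}

In particular, consider the quadratic composite function of \cite{dim},
\[
h=\alpha+\beta_1g^{(1)}+\beta_2g^{(2)}+\gamma_1{g^{(1)}}^2+\gamma_2{g^{(2)}}^2+\gamma_3g^{(1)}g^{(2)},
\]
with $g^{(1)}=g^{(1)}(x)$ and $g^{(2)}=g^{(2)}(t)$. Whatever the simple equations are, it can give a solution depending on both variables only if $\gamma_1=\gamma_2=0$ and $\alpha\gamma_3=\beta_1\beta_2$.

\subsection{Two simple functions}

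\begin{theorem}\label{t3}
Let $h=F[g^{(1)}(x),g^{(2)}(t)]$ solve (\ref{eq}), with $F$ rational. Then $K$ is $\C$, $\C(x)$, $\C(e^{cx})$ for some $c\neq0$, or a field $\C(\wp(x),\wp'(x))$ of elliptic functions. The same holds for $L$. Thus linear and elliptic simple equations suffice to obtain every such solution.
\end{theorem}

\begin{proof}
By (\ref{metric}), the curvature of the metric is the same on every fibre $\{a\}\times Y$. So $\log(\|\tau\|^2\|\tau^*\|^2)$ is determined on a general fibre, up to a constant, by the zeros and poles of $y(a,\cdot)$. Hence $y(a,\cdot)$ determines $\Gamma(a,\cdot)$. It then determines $H(a,\cdot)$ by Proposition~\ref{main}, and $y_x(a,\cdot)$ up to sign by (\ref{yx}). Therefore $K$ is algebraic over the field generated by the slices of $y$, which lies in $\C(g^{(1)})$. So $X$ is a point or a curve.

If $\partial_x$ had a pole on the curve $X$, nearby integral curves would branch after arbitrarily short times. Since $\kappa$ is bounded, Lemma~\ref{flow}(i) excludes this. A compact curve with a nonzero holomorphic vector field is $\mathbb P^1$ or an elliptic curve. Integrating the vector field gives the stated list.
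\end{proof}

\section{Concluding remarks}

For the sine-Gordon equation, the reach of SEsM with composite functions (\ref{comp}) is now known in both the polynomial and the rational case. Raising the degree of a polynomial or adding simple functions to it gives nothing beyond the product solutions. Allowing a denominator gives all solutions of finite type and no others. Since the proofs are over $\C$, the substitutions $u\to iu$ and $t\to it$ transfer the results to the sinh-Gordon equation and to the elliptic versions of both equations. The results also hold in every Lorentz frame.

We have not treated non-rational functions $F$, or arbitrary functions of non-orthogonal travelling-wave variables. It would also be of interest to know whether Theorem~\ref{t1} has an analogue for the Tzitz\'eica equation.

\end{document}
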